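\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\cU{{\mathcal U}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Constancy of topological entropy]
{Constancy of topological entropy \\ away from homoclinic bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, on a closed manifold of any dimension, the topological entropy is locally constant on the set of $C^1$ diffeomorphisms which cannot be approximated by homoclinic tangencies or heterodimensional cycles. No genericity is assumed. In particular, among partially hyperbolic diffeomorphisms with one-dimensional center, the entropy can change only near heterodimensional cycles.
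\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the mechanisms that can make the topological entropy $h(f)$ of a diffeomorphism change. Let $M$ be a closed Riemannian manifold of dimension $d\ge2$. A diffeomorphism has a \emph{homoclinic tangency} if the stable and unstable manifolds of a hyperbolic periodic orbit meet non-transversely. It has a \emph{heterodimensional cycle} if it has two hyperbolic periodic orbits with different stable dimensions, and the unstable manifold of each one meets the stable manifold of the other. Let $\cU\subset\operatorname{Diff}^1(M)$ be the complement of the $C^1$ closure of the set of diffeomorphisms with one of these two bifurcations. Our main result is the following.

\begin{main}\label{t.A}
The topological entropy is locally constant on $\cU$. In other words, if the entropy is not constant on any $C^1$ neighborhood of $f$, then $f$ is a $C^1$ limit of diffeomorphisms with a homoclinic tangency or a heterodimensional cycle.
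\end{main}

The upper semicontinuity of the entropy is well understood. It holds in the $C^\infty$ topology \cite{Yo,Ne}, fails in finite regularity \cite{Mi}, and holds in the $C^1$ topology away from tangencies, by Liao, Viana and Yang \cite{LVY}.

Lower semicontinuity holds for $C^{1+\alpha}$ surface diffeomorphisms, by Katok \cite{Ka}, and fails from dimension three on (see \cite{BT}). Saghin and Yang \cite{SY} proved that the entropy is continuous near the time-one map of an Anosov flow, and conjectured that it is continuous at all partially hyperbolic diffeomorphisms with one-dimensional center. Other partially hyperbolic classes are treated in \cite{HSX,Wu,Zh}. These results use homological information, uniform growth of unstable disks, or assumptions on the center exponents.

The closest earlier result to Theorem \ref{t.A} is due to Pujals and Sambarino \cite{PS}. On surfaces, where there are no heterodimensional cycles, they showed that a smooth diffeomorphism near which the entropy is not constant is a $C^1$ limit of tangencies. In the same paper they proved, for surfaces, the $C^1$ case of Palis' conjecture \cite{Pa} that hyperbolic diffeomorphisms are dense in $\cU$. In higher dimension the main results towards this conjecture \cite{W04,Cr10,Cr11,CP} concern generic diffeomorphisms, and they allow non-hyperbolic sets of saddle type, which could carry the entropy. The conjecture would imply that the entropy is locally constant on an open and dense subset of $\cU$. We do not prove the conjecture, but Theorem \ref{t.A} gives this consequence unconditionally, and on all of $\cU$.

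One step of the proof is of independent interest.

\begin{main}\label{t.B}
If $f\in\cU$ and $h(f)>0$, then every ergodic measure of maximal entropy of $f$ is hyperbolic, and $h(f)$ is the supremum of the entropies of the hyperbolic basic sets of $f$. In particular the entropy is continuous on $\cU$.
\end{main}

Recall that $f$ is \emph{partially hyperbolic} if it has a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded.

\begin{maincor}\label{c.C}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$. Then either the entropy is constant on a $C^1$ neighborhood of $f$, or $f$ is a $C^1$ limit of diffeomorphisms with robust heterodimensional cycles.
\end{maincor}

So the conclusion conjectured in \cite{SY} holds away from cycles, with constancy in place of continuity. We do not address that conjecture at limits of cycles.

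To prove Theorem \ref{t.A} we follow periodic orbits along a smooth path of diffeomorphisms, as in \cite{MY}. If the entropy drops, almost all of them must come close to losing their hyperbolicity, and Yomdin's theory shows that they do so at well separated places. The main task is to turn such a set of orbits into a cycle. The usual connecting lemmas create one connection at a time, and need genericity to keep the other one. Here we use entropy instead. An orbit with many close returns can be compressed, as in \cite{OW}, so most of our orbits have very few. Both connections can then be made by independent perturbations. We also use the selection of returns from Ma\~n\'e's ergodic closing lemma \cite{Ma}, a version of Liao's shadowing (see \cite{Gan}), and the unfolding of strong homoclinic intersections as in \cite{BD08}.

Section 2 collects definitions and known results. Section 3 proves Theorem \ref{t.B}, together with a bound on the number of weak periodic orbits, and Section 4 proves Theorem \ref{t.A}. The Appendix treats partially hyperbolic diffeomorphisms.

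\section{Definitions and preliminary results}

\subsection{Topological entropy}

Let $G$ be a homeomorphism of a compact metric space $X$, and put $d_m(z,z')=\max_{0\le k<m}d(G^kz,G^kz')$. A set is \emph{$(m,\delta)$-separated} if its points are at mutual $d_m$-distance at least $\delta$. Let $\cov_\delta(Y,m)$ be the least number of sets of $d_m$-diameter less than $\delta$ needed to cover $Y$. Then $h(G)=\sup_\delta\lim_m\frac1m\log\cov_\delta(X,m)$, and separated sets give the same number.

\begin{Thm}[Liao--Viana--Yang \cite{LVY}]\label{t.LVY}
Suppose that $f$ is not a $C^1$ limit of tangencies. Then the entropy is upper semicontinuous at $f$, and $f$ has a measure of maximal entropy. The support of any ergodic measure of $f$ has a dominated splitting $E^1\oplus E^2\oplus E^3$ with $\dim E^2\le1$, such that the exponents along $E^1$ are negative and those along $E^3$ are positive.
\end{Thm}

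\begin{Thm}[Gelfert \cite{Ge}]\label{t.Ge}
Let $\mu$ be an ergodic measure of positive entropy of a $C^1$ diffeomorphism. Suppose that its support has a dominated splitting $E\oplus F$, with negative exponents along $E$ and positive exponents along $F$. Then there are hyperbolic basic sets with entropy arbitrarily close to that of $\mu$.
\end{Thm}

\begin{Thm}[Yomdin--Gromov \cite{Yo,Gr}; see {\cite[Section 3]{Bu}}]\label{t.Yo}
Let $G$ be a $C^\infty$ map of a closed manifold $X$, embedded in a Euclidean space. For every $\eps>0$ and every sufficiently large $r$ there are $\delta,C>0$ with the following property. Each $d_n$-ball of radius $\delta$ is covered by the images of at most $Ce^{\eps n}$ maps $\phi:[0,1]^{\dim X}\to X$ such that the derivatives of orders $1,\dots,r$ of $G^k\circ\phi$ are bounded by $1$, for all $0\le k\le n$.
\end{Thm}

\subsection{Families away from tangencies}

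\begin{Def}
A \emph{family} is a continuous loop $t\in S^1\mapsto g_t\in\cU$ such that the map $G(x,t)=(g_t(x),t)$ of $X=M\times S^1$ is bi-Lipschitz. We use the maximum metric on $X$, and write $z_j=G^jz$.
\end{Def}

Smooth loops and constant loops are families. By the variational principle and Theorem \ref{t.LVY}, $H:=h(G)$ equals $\max_th(g_t)$.

The next statement is a theorem of Wen \cite{W04} (see also \cite[Section 3]{LVY}), made uniform along the family by compactness.

\begin{Prop}\label{p.Wen}
There are $r_0,\lambda,C_0>0$ with the following properties. Every $g$ which is $r_0$-close in $C^1$ to some $g_t$ belongs to $\cU$. Along each periodic orbit of $g$ of period at least $C_0$ there is an invariant splitting $E^s\oplus E^c\oplus E^u$, with $\dim E^c\le1$ and possibly trivial bundles, such that for all $m\ge1$:
\begin{enumerate}
\item[(i)] if $E\oplus F$ is $E^s\oplus(E^c\oplus E^u)$ or $(E^s\oplus E^c)\oplus E^u$, then the associated projections have norm at most $C_0$, and
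$$\|Dg^m|E\|\,\|(Dg^m|F)^{-1}\|\le C_0e^{-\lambda m};$$
\item[(ii)] the averages over the orbit of $\log\|Dg^m|E^s\|$ and of $\log\|(Dg^m|E^u)^{-1}\|$ are at most $C_0-\lambda m$.
\end{enumerate}
\end{Prop}

Fix $\Lambda\ge1$ such that $e^\Lambda$ is a Lipschitz constant for $G^{\pm1}$ and for all these maps $g^{\pm1}$. Given $L\ge1$, let $\psi_i(x)$ be $\frac1L$ times the logarithm of the $i$-th smallest singular value of $Dg^L(x)$, and let $\psi=(\psi_1,\dots,\psi_d)$. For $z=(x,t)$ we write $\psi(z)$ for the value at $x$ with $g=g_t$.

By (i), the singular values of $Dg^L$ agree up to bounded factors with those of its restrictions to the bundles, taken in order. So, after increasing $C_0$, the following hold along such an orbit. If $j=\dim E$, then
\begin{equation}\label{e.sing}
\begin{gathered}
\bigl|\psi_j-\tfrac1L\log\|Dg^L|E\|\bigr|\le\tfrac{C_0}L,\qquad
\bigl|\psi_{j+1}+\tfrac1L\log\|(Dg^L|F)^{-1}\|\bigr|\le\tfrac{C_0}L,\\
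\psi_{j+1}-\psi_j\ge\lambda-\tfrac{C_0}L,
\end{gathered}
\end{equation}
whenever the bundles involved are non-trivial. If $s=\dim E^s$, the averages $\bar\psi_i$ over the orbit satisfy
\begin{equation}\label{e.avg}
\bar\psi_i\le-\lambda+\tfrac{C_0}L\quad(i\le s),\qquad
\bar\psi_i\ge\lambda-\tfrac{C_0}L\quad(i>s+\dim E^c).
\end{equation}
Finally, if $E^c\ne0$, then
\begin{equation}\label{e.center}
\bigl|\psi_{s+1}-\tfrac1L\log\|Dg^L|E^c\|\bigr|\le\tfrac{C_0}L.
\end{equation}

\subsection{Perturbations and shadowing}

We use three kinds of perturbation. The first one is elementary: if $a$ and $b$ are $o(\rho)$-close to $x$, some diffeomorphism supported in $B(x,\rho)$ and $o(1)$-close to the identity in $C^1$ sends $a$ to $b$.

The second one is Franks' lemma \cite{Fr}: a small change of the derivative along a periodic orbit is realized by a perturbation of comparable $C^1$ size. This perturbation can be supported in any neighborhood of the orbit, and made linear near the orbit in exponential charts.

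The third one is Pugh's perturbation lemma. Cubes in a chart are closed and have sides parallel to the axes, and $cQ$ is the cube $Q$ dilated by $c$ about its center. Define $\eta$ by $(1+\eta)^{4^d+1}=2$, and put $Q^+=(1+\eta)Q$.

\begin{Lem}\label{l.Pugh}
For every $r_1>0$ there is $N$ such that each point of $X$ which is not periodic of period at most $N$ has a neighborhood $V\times J$, with a chart on $V$, satisfying the following. For $t\in J$ the sets $g_t^k(V)$, $0\le k\le N$, are disjoint. If $Q^+\subset V$ and $a,b\in Q$, there is a diffeomorphism $\tilde g$, $r_1$-close to $g_t$ in $C^1$ and equal to it outside $\bigcup_{0\le k<N}g_t^k(Q^+)$, with $\tilde g^N(a)=g_t^N(b)$.
\end{Lem}

For a single diffeomorphism this is due to Pugh \cite{Pu}; see \cite[Appendix A]{BC} and \cite{Cr13} for the formulation with cubes, and \cite{W02} for the uniformity of $N$ in the point and in the map. A chart for $g_{t_0}$ also serves for nearby $t$: on the $k$-th iterate of the cube, conjugate the perturbation by $g_t^kg_{t_0}^{-k}$, which is $C^1$ close to the identity.

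We also need a shadowing lemma with weights.

\begin{Lem}\label{l.shadow}
Given $C\ge1$ and $\gamma>0$, there is $\tau>0$ with the following property. For $k$ in an interval of $\mathbb Z$, let $V_k=E_k\oplus F_k$ be Euclidean spaces with projections of norm at most $C$, and let $A_k:V_k\to V_{k+1}$ be isomorphisms preserving the splittings. Let $w_k>0$ satisfy $w_k\le Cw_{k+1}$, and suppose that for $k\le l$
$$
\|A_{l-1}\cdots A_k|E_k\|\le Ce^{-\gamma(l-k)}\frac{w_l}{w_k},\qquad
\|(A_{l-1}\cdots A_k|F_k)^{-1}\|\le Ce^{-\gamma(l-k)}\frac{w_k}{w_l}.
$$
Let $\Phi_k:\overline B(0,w_k)\to V_{k+1}$ be $C^1$ maps with $\Lip(\Phi_k-A_k)\le\tau$ and $|\Phi_k(0)|\le\tau w_{k+1}$. Then there is a sequence with $u_{k+1}=\Phi_k(u_k)$ and $|u_k|\le w_k$. If the data are periodic on $\mathbb Z$, it is a hyperbolic periodic orbit with stable dimension $\dim E_k$.
\end{Lem}

\begin{proof}
Use the norm $\sup|u_k|/w_k$. The equation $u_{k+1}-A_ku_k=e_{k+1}$ has a solution $u=\mathcal Ge$, obtained by adding the forward iterates of the $E$-components of the earlier $e_i$ and subtracting the backward iterates of the $F$-components of the later ones. We have $\|\mathcal G\|\le2C^2/(1-e^{-\gamma})$. For small $\tau$, the map $u\mapsto\mathcal G\bigl((\Phi_{k-1}-A_{k-1})(u_{k-1})\bigr)_k$ is therefore a contraction of the unit ball. Its fixed point is the required sequence, and it is periodic if the data are.

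In the periodic case the same estimate shows that $u_{k+1}=B_ku_k$ has no non-zero bounded solution when $\|B_k-A_k\|\le\tau$. So no eigenvalue meets the unit circle when we deform the $A_k$ linearly to the derivatives along the orbit.
\end{proof}

We apply this lemma to pseudo-orbits. Then $\Phi_k$ is the map read in exponential charts centered at consecutive points, and tangent spaces at nearby points are identified by parallel transport. At a junction between two pieces whose splittings nearly match, we compose $A_k$ with a linear map close to the identity to make them match exactly. In the product estimates, each junction crossed costs a bounded factor.

\section{Proof of Theorem \ref{t.B}}

Theorem \ref{t.B} will be proved together with the following proposition, which is the main ingredient of Theorem \ref{t.A}. Let $z=(x,t)$ satisfy $G^nz=z$. Define $\omega(z)$ as the least $\beta$ for which there are linear maps $B_k:T_{g_t^kx}M\to T_{g_t^{k+1}x}M$, $0\le k<n$, with $\|B_k-Dg_t(g_t^kx)\|\le\beta$, whose product has an eigenvalue of modulus one.

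\begin{Prop}\label{p.weak}
For every family with $H>0$ there are $\eps_*,\beta_*>0$ with the following property. For every $\delta>0$ and all sufficiently large $n$, any $(n,\delta)$-separated set of points $z$ with $G^nz=z$ and $\omega(z)\le\beta_*$ has fewer than $e^{(H-\eps_*)n}$ elements.
\end{Prop}

Here is the idea. We take almost $e^{Hn}$ separated orbits, and find a time scale, much larger than $\log n$, at which the averages of $\psi$ have stabilized. Closing short pieces of the orbits by Pugh's lemma shows that these pieces carry dominated splittings. If many pieces have a neutral direction, two of them have almost the same endpoints, and this yields a cycle. If two pieces of one periodic orbit are hyperbolic with different stable dimensions, we also get a cycle. So a typical orbit has a single hyperbolic type, and cannot be weak.

\subsection{Constants and counting}

Fix a family with $H>0$, and put $\kappa=\min\{\lambda,H/(30d+20)\}$. In Section \ref{s.neutral} we will use Lemma \ref{l.shadow} with $\gamma=\kappa/10$ and with a constant $C$ depending only on $C_0$ and $\Lambda$. Let $\tau_0$ be the resulting tolerance. Choose $r_1>0$ and $0<\chi\le\kappa/100$ much smaller than $\tau_0$, $r_0$ and $1$. Let $N$ be given by Lemma \ref{l.Pugh}, and fix any $L\ge10C_0/\chi$.

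From now on $1/\eps$ is a large integer, $\delta>0$ is arbitrary, and $n$ is large in terms of $\eps$ and $\delta$. We write $o(1)$ for a quantity which is as small as we wish once $\eps$ is small enough and then $n$ is large enough. We write $C_*$ for constants which may depend on $\eps$ and $\delta$ but not on $n$, and $\cov$ for $\cov_\delta$.

Let $\cP\subset X$ be an $(n,\delta)$-separated set with at least $e^{(H-\eps)n}$ points, not necessarily periodic. A property holds for \emph{most} pairs $(z,j)\in\cP\times[0,n)$ if it fails for a proportion $o(1)$ of them. Put
$$\rho=\exp\bigl(-(\log n)^{3/2}\bigr).$$
A time $j$ is \emph{isolated} for $z$ if $d(z_i,z_j)>\rho$ for all $i\ne j$ in $[0,n)$.

\begin{Lem}\label{l.count}
There is $D_0=D_0(\eps,\delta)\ge N$ with the following properties.
\begin{enumerate}
\item[(a)] Let $D\ge D_0$, $\ell\ge\eps^{-1}\log D$, and let $R\subset X$ have at most $D$ points. Let $Y$ be the set of $z\in X$ such that, for at least $\theta D$ times $j\in[0,D)$, the point $z_j$ is within $e^{-\ell}$ of $R\cup\{z_i:0\le i<D,\ i\ne j\}$. Then
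$$\cov(Y,D)\le\exp\bigl((1-\theta/2)HD+O(\eps)D\bigr).$$
\item[(b)] Fix $\theta>0$. If $\cov(Y_m,m)\le e^{(1-\theta)Hm}$ for $D_0\le m\le\sqrt n$, then $z_j\notin\bigcup_mY_m$ for most $(z,j)$.
\item[(c)] For most $(z,j)$ the time $j$ is isolated. If $D_0\le D\le n^{1/4}$, then for most $(z,j)$ we have $d(z_i,z_j)>D^{-2/\eps}$ whenever $0<|i-j|\le D$.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $m$ fix a cover of $X$ by at most $C_*e^{(H+\eps)m}$ sets of $d_m$-diameter less than $\delta/2$. Take $D_0$ very large compared with $C_*$, $1/\delta$ and $1/\eps$.

(a) Splitting $Y$ in two parts and reversing time for one of them, we may assume that for at least $\theta D/2$ times $j$ the nearby point lies in $R$ or is some $z_i$ with $i<j$. Let $\ell'=\lfloor\ell/(2\Lambda)\rfloor$. From left to right, cover these times by disjoint intervals $[j,j+\ell')\cap[0,D)$, each starting at one of them. On such an interval the orbit stays within $e^{-\ell/2}$ of the orbit of the nearby point.

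Encode $z$ by the starting times, the corresponding indices $i$ or points of $R$, and an element of the fixed cover for each remaining gap. There are at most $D/\ell'+1$ intervals, and the gaps have total length at most $(1-\theta/2)D$. So the number of codes satisfies the stated bound. Following the references backwards, at most $D$ times, we see that two points with the same code are at $d_D$-distance less than $\delta/2+2De^{-\ell/2}<\delta$.

(b) Let $\theta'=4\eps/(\theta H)$, and suppose that $z_j\in\bigcup_mY_m$ for at least $\theta'n$ times. From left to right, cover these times by disjoint intervals $[j,j+m)$ with $z_j\in Y_m$. Encode $z$ by these intervals, by an element of a minimal cover of $Y_m$ for each of them, and by an element of the fixed cover for each gap. The intervals have length at least $D_0$ and end before $n+\sqrt n$. Hence there are at most $\exp((H+2\eps-\theta\theta'H)n)=e^{(H-2\eps)n}$ codes. Each code belongs to at most one point of $\cP$.

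(c) The first assertion follows from (a) with $D=n$ and $R=\emptyset$. For the second one, fix $\theta>0$, and apply (a) with $D^2$ in place of $D$ and then (b). For most $(z,j)$, fewer than $\theta D^2$ points of the window $[j,j+D^2)$ are $D^{-2/\eps}$-close to another point of the window. Averaging over the windows bounds the exceptional proportion by $\theta+2/D+o(1)$, and $\theta$ is arbitrary.
\end{proof}

\subsection{Blocks and loops}

Put $m_0=\lceil\log n\rceil$ and $m_{r+1}=m_r^{12(d+1)/\eps}$ for $0\le r<1/\eps$. All these numbers are bounded by a power of $\log n$. Cut $[0,n)$ into consecutive intervals of length $m_r$, ignoring a final part shorter than $m_{1/\eps}$. Let $\psi^{(r)}(z,j)$ be the average of $\psi$ along the orbit of $z$ over the interval containing $j$. These functions form a bounded reverse martingale, so their differences are orthogonal. We can therefore fix $r$ such that $\psi^{(r)}-\psi^{(r+1)}$ has $L^2$ norm $O(\sqrt\eps)$ for the uniform probability on pairs.

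A \emph{block} is a point of $\cP$ together with one of the intervals of length $m_{r+1}$. We denote by $v=(v_1,\dots,v_d)$ the average of $\psi$ on the block. The block is \emph{neutral} if $|v_i|\le\chi$ for some $i$. Otherwise its \emph{type} is the number of negative coordinates of $v$. Put
$$T_1=m_r^2,\qquad\sigma=T_1^{-3/\eps},\qquad T_2=\sigma^{-d-1},\qquad\text{so that }m_{r+1}=T_2^2.$$

Most pairs $(z,j)$ are \emph{regular}, meaning that $[j,j+T_2]$ lies in one block and the following hold.
\begin{enumerate}
\item[(R1)] For $T_1\le T\le T_2$ and every interval $J\subset[j,j+T]$,
$$\Bigl|\sum_{k\in J}\psi(z_k)-|J|\,v\Bigr|\le o(1)\,T.$$
\item[(R2)] $d(z_i,z_j)>T_1^{-2/\eps}$ for $0<|i-j|\le T_1$.
\item[(R3)] All but $o(1)T_1$ times of $[j,j+T_1]$ are isolated.
\end{enumerate}
Indeed, (R2) and (R3) come from Lemma \ref{l.count}(c). For (R1), replacing $\psi$ by $\psi^{(r)}$ changes the sum by $O(m_r)=o(T_1)$, and we apply the Hardy--Littlewood maximal inequality to $|\psi^{(r)}-\psi^{(r+1)}|$.

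The compact set
$$K=\{z:d(G^iz,z)\ge D_0^{-2/\eps}\text{ for }1\le i\le N\}$$
does not depend on $n$, and contains $z_j$ for most $(z,j)$. Cover it by finitely many compact \emph{pieces}, each inside a domain given by Lemma \ref{l.Pugh}, so that each point lies in at most $d+2$ pieces. A \emph{loop} of length $T$ is an orbit segment $x_0,\dots,x_T$ of some $g_t$, together with a cube $Q$ of half side at most $2\sigma$ in one of these charts, such that $x_0,x_T\in Q$ and $x_k\notin Q^+$ for $0<k<T$. It is \emph{regular} if it starts at a regular pair and $T\le T_2$. In this case $T>T_1$, by (R2).

\begin{Lem}\label{l.loops}
There is $c=c(d)>0$ such that, in most blocks, at least $c\,m_{r+1}$ times start a regular loop.
\end{Lem}

\begin{proof}
In most blocks the points are distinct and at least half of them lie in $K$. Consider such a block, with orbit $(x_k)$ under $g_t$. For each piece, consider the cubes of a grid of half side $\sigma$ in its chart which meet the slice of the piece at $t$. There are at most $C_*\sigma^{-d}$ such cubes in all. For each of them, all but $m_{r+1}/T_2+1$ of the visits are followed, inside the block, by another visit within time $T_2$. So there are at least $m_{r+1}/3$ triples $(Q_0,i,i')$, where $i<i'\le i+T_2$ are consecutive visits to a grid cube $Q_0$.

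We claim that each triple gives a loop inside $[i,i']$ starting in $5Q_0$. Consider only the points $x_i,\dots,x_{i'}$, and suppose that a cube $Q_l$ contains two of them. If $2Q_l$ contains more than $4^d$ of them, then two lie in a cube $Q_{l+1}\subset2Q_l$ of half the size of $Q_l$. Starting from $Q_0$, this process stops at some $Q_l$ with $2Q_l\subset5Q_0$. One of the $4^d+1$ shells $(1+\eta)^{a+1}Q_l\setminus(1+\eta)^aQ_l$, $0\le a\le4^d$, is then empty. Two consecutive visits to $Q=(1+\eta)^aQ_l$ give the loop.

For large $n$, a point lies in $5Q_0$ for at most $6^d(d+2)$ grid cubes. For a given $Q_0$ the intervals $[i,i')$ are disjoint. So at least $m_{r+1}/(3\cdot6^d(d+2))$ times start a loop of length at most $T_2$. In most blocks fewer than half of these times fail to be regular.
\end{proof}

Let $x_0,\dots,x_T$ be a regular loop of $g=g_t$. Lemma \ref{l.Pugh} gives $\tilde g$, equal to $g$ outside $\Delta=\bigcup_{0\le k<N}g^k(Q^+)$, with $\tilde g^N(x_T)=x_N$. The points $x_k$ with $N\le k<T$ lie outside $\Delta$. Thus $p_k=\tilde g^k(x_T)$ is a periodic orbit of minimal period $T$, and $p_k=x_k$ for $N\le k\le T$. We call it the \emph{closed orbit} of the loop. It carries the splitting of Proposition \ref{p.Wen}, and by (R1) its average $\bar\psi$ is $v+o(1)$. From \eqref{e.avg}, \eqref{e.center} and (R1) we get the following alternative.

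\begin{itemize}
\item If the block is neutral, then $\dim E^c=1$, and
\begin{equation}\label{e.neutral}
\Bigl|\sum_{k\in J}\log\|D\tilde g|E^c_{p_k}\|\Bigr|\le2\chi T\quad\text{for all intervals }J\subset[0,T].
\end{equation}
\item If the block has type $j$, then one of the two splittings $E\oplus F$ in Proposition \ref{p.Wen} has $\dim E=j$. Along $x_N,\dots,x_T$ it is a dominated splitting for the unperturbed map $g$.
\end{itemize}

\subsection{Neutral blocks}\label{s.neutral}

\begin{Lem}\label{l.neutral}
Most blocks are not neutral.
\end{Lem}

\begin{proof}
Let $Y_T\subset X$ be the set of starting points of regular loops of length $T$ in neutral blocks. By Lemmas \ref{l.loops} and \ref{l.count}(b), it suffices to show that $\cov(Y_T,T)\le e^{0.9HT}$ for all $T\in[T_1,T_2]$. Suppose that this fails for some $T$. We will produce a cycle.

\emph{Step 1: two loops with almost the same endpoints.}
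Choose a loop and a closed orbit for each point of $Y_T$. Sort them according to the following data:
\begin{itemize}
\item the chart and the dimension $s$ of $E^s$;
\item the splittings at times $N$ and $T$, up to a fixed precision much smaller than $\tau_0$;
\item the parameter $t$, the two endpoints, and the center and size of the cube, up to precision $e^{-\kappa T}$.
\end{itemize}
There are at most $C_*e^{(3d+2)\kappa T}\le e^{0.15HT}$ classes, so some class $Y$ has $\cov(Y,T)>e^{0.75HT}$. Fix a loop $(x_k)$ in this class, with $g=g_t$, $Q$, $\Delta$, $\tilde g$ and $(p_k)$ as above.

Apply Lemma \ref{l.count}(a) with $D=T$, $\ell=\sqrt T$, $\theta=0.9$ and $R=\{(p_k,t)\}$. The resulting set has covering number at most $e^{0.6HT}$, so it does not contain $Y$. Hence the class contains a loop $(y_k)$, for a map $g_{t'}$, and there is a time $N<e<T$ such that
\begin{equation}\label{e.iso}
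y_e\text{ is at distance more than }e^{-\sqrt T}\text{ from all }p_k\text{ and all }y_k\text{ with }0\le k<T,\ k\ne e.
\end{equation}

For $N\le k<T$ we have $d(\tilde gy_k,y_{k+1})\le C_*e^{-\kappa T}$. Indeed, $g$ and $g_{t'}$ are $C_*e^{-\kappa T}$-close in $C^0$. If $y_k\in g^i(Q^+)$ with $0\le i<N$, then $g^{-i}y_k$ is $C_*e^{-\kappa T}$-close to $y_{k-i}$, which lies outside the enlarged cube of its own loop. So $y_k$ is $C_*e^{-\kappa T}$-close to the boundary of $\Delta$, where $\tilde g=g$.

\emph{Step 2: two periodic orbits and one connection.}
By \eqref{e.neutral} the center exponent of $(p_k)$ is at most $2\chi$ in absolute value. By Franks' lemma, a perturbation of size $O(\chi)$, supported arbitrarily near the orbit, makes the map linear there with center multiplier $\pm1$. A short center segment then consists of periodic points. A further arbitrarily small perturbation gives a map $\hat g$ with two hyperbolic periodic orbits $P$ and $P'$ on this segment, of stable dimensions $s+1$ and $s$, joined by a center arc contained in $W^u(P')\cap W^s(P)$. We can take $P$, $P'$ and the iterates of the arc as close to $(p_k)$ as we wish, and $\hat g$ as $C^0$ close to $\tilde g$ as we wish.

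\emph{Step 3: the other connection.}
Consider the pseudo-orbit of $\hat g$ which follows $P$ for $k<N$, equals $y_k$ for $N\le k<T$, and follows $P'$ for $k\ge T$. Its errors are at most $C_*e^{-\kappa T}$, and they vanish except for $N-1\le k<T$. Let $A_k$ be $Dg_{t'}(y_k)$ for $N\le k<T$ and $D\tilde g(p_k)$ otherwise, adjusted at the two junctions. On the small balls considered below, $\Lip(\Phi_k-A_k)\le\tau_0$, by the choice of $r_1$ and $\chi$.

Define $S$ by $S(0)=0$ and $S(k+1)-S(k)=\log\|A_k|E^c\|$. By \eqref{e.neutral} for both loops, $|S(k)|\le3\chi T$ on $[0,T]$ and $|S(k)|\le3\chi T+2\chi|k|$ everywhere. With $\gamma=\kappa/10$, apply Lemma \ref{l.shadow} twice:
\begin{align*}
&\text{for }k\le T:&&E=E^s\oplus E^c,\quad F=E^u,&&w_k=e^{-\kappa T/2+S(k)+\gamma k};\\
&\text{for }k\ge0:&&E=E^s,\quad F=E^c\oplus E^u,&&w_k=e^{-\kappa T/2+S(k)-\gamma k}.
\end{align*}
The product estimates follow from Proposition \ref{p.Wen}(i), because $\lambda\ge2\gamma$. In both cases $w_k\le e^{-\kappa T/3}$, the weights tend to zero at infinity, and $w_k\ge e^{-2\kappa T/3}$ on $[0,T]$. We obtain orbits $(u_k)_{k\le T}\subset W^u(P)$ and $(u'_k)_{k\ge0}\subset W^s(P')$, which stay within $e^{-\kappa T/3}$ of the pseudo-orbit.

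Post-compose $\hat g$ with an elementary perturbation supported in the ball of radius $\frac12e^{-\sqrt T}$ about $y_e$, which sends $u_e$ to $u'_e$. By \eqref{e.iso}, this ball misses $P$, $P'$, the iterates of the center arc, the points $u_k$ with $k<e$, and the points $u'_k$ with $k>e$. So the new map has a heterodimensional cycle between $P$ and $P'$. It is $r_0$-close to $g_t$, a contradiction.
\end{proof}

\subsection{Blocks of different types}

\begin{Lem}\label{l.types}
Suppose that $z\in\cP$ and $G^nz=z$. If two non-neutral blocks of $z$ both contain a regular loop, then they have the same type.
\end{Lem}

\begin{proof}
Let $g=g_t$ be the map of $z$. Consider a regular loop $(x_k)$ in a block of type $j$. Put $T=T_1$, $I=[N,T-L]$ and $\gamma=\chi/4$, and let $E\oplus F$ be the dominated splitting along the loop, with $\dim E=j$.

\emph{Step 1: hyperbolic times.}
For $k\in I$ put
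$$a_k=\psi_j(x_k)+\chi/10,\qquad b_k=\psi_{j+1}(x_k)-\chi/10,$$
with the conventions $\psi_0=-\Lambda-1$ and $\psi_{d+1}=\Lambda+1$. Write $a[k,l)=a_k+\dots+a_{l-1}$, and similarly for other sequences. By \eqref{e.sing}, $b_k-a_k\ge4\gamma$. Cutting an orbit segment into parts of length $L$, and averaging over the $L$ possible offsets, we also get
\begin{equation}\label{e.rates}
\|Dg^{l-k}|E_{x_k}\|\le C_Le^{a[k,l)},\qquad\|(Dg^{l-k}|F_{x_k})^{-1}\|\le C_Le^{-b[k,l)}
\end{equation}
for $k\le l$ in $I$, where $C_L$ depends only on $L$ and $\Lambda$. By (R1), the sums of $a+2\gamma$ and of $2\gamma-b$ over any interval $J\subset I$ are at most $-\gamma|J|+o(T)$.

Call $k\in I$ \emph{hyperbolic} if $(a+2\gamma)[k,l)\le0$ for all $l\ge k$ in $I$, and $(b-2\gamma)[l,k)\ge0$ for all $l\le k$ in $I$. Every $k_0\in I$ is within $o(T)$ of a hyperbolic time. To see this, take the sequence equal to $b-2\gamma$ before $k_0$ and to $a+2\gamma$ from $k_0$ on. Its partial sums reach their maximum within $o(T)$ of $k_0$. This maximum is a hyperbolic time, because the sequence lies between $a+2\gamma$ and $b-2\gamma$.

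\emph{Step 2: a periodic orbit which follows the loop.}
Let $\tau$ be the tolerance of Lemma \ref{l.shadow} for $\gamma/2$ and for a sufficiently large constant depending on $C_L$, $C_0$ and $\Lambda$. Choose radii $s_0\ll s_1$, depending only on $\tau$ and on the family, so small that $Dg$ varies by much less than $\tau$ on balls of radius $3s_1$. Take a large fixed number of hyperbolic times, almost equally spaced in the middle third of $I$. Two of them, $k_1<k_2$, have $d(x_{k_1},x_{k_2})\ll\tau s_0$ and nearly equal splittings. The difference $k_2-k_1$ is at least a fixed fraction of $T$.

Repeat $x_{k_1},\dots,x_{k_2-1}$ periodically, with the weights
$$w_k=s_0\exp\max\bigl\{(a+\gamma)[k_1,k),\ -(b-\gamma)[k,k_2)\bigr\}.$$
Then $w_{k_1}=w_{k_2}=s_0$ and $w_k\le s_0e^{-\gamma\min(k-k_1,\,k_2-k)}$. The increments of $\log w_k$ lie in $[a_k+\gamma,b_k-\gamma]$. So \eqref{e.rates} gives the product estimates of Lemma \ref{l.shadow}; since the period is long, the cost of the junctions is absorbed by passing from $\gamma$ to $\gamma/2$. We get a hyperbolic periodic orbit $(q_k)$ of $g$, of stable dimension $j$, with $d(q_k,x_k)\le w_k$ for $k_1\le k<k_2$.

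Next consider the pseudo-orbit equal to $q_k$ for $k<k_2$, and to $x_k$ for $k\ge k_2$ in $I$. It has one jump, of size at most $2s_0$. Use the weights $s_1e^{(a+\gamma)[k_2,k)}$ for $k\ge k_2$ and $s_1e^{-(b-\gamma)[k,k_2)}$ for $k<k_2$, where $b$ is extended periodically. They are at most $s_1e^{-\gamma|k-k_2|}$. Lemma \ref{l.shadow} gives an orbit $(u_k)\subset W^u(q)$ which follows this pseudo-orbit within $s_1e^{-\gamma|k-k_2|}$.

Symmetrically, there is an orbit $(u'_k)\subset W^s(q)$ which follows $x_k$ for $k<k_1$ in $I$, and $q_k$ for $k\ge k_1$, within $s_1e^{-\gamma|k-k_1|}$.

\emph{Step 3: the cycle.}
Suppose that the two blocks have different types, and carry out Steps 1 and 2 in both. By the exponential estimates above, there is a set $\cE\subset M$ of $O(\log(1/\rho))$ points with the following property. Each point of the six orbits just constructed lies within $\rho/10$ either of $\cE$ or of the point $x_k$ that it follows. Since $T\ge(\log n)^2$, the set $\cE$ has $o(T)$ points.

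A point of $\cE$ is within $\rho/2$ of at most one $x_k$ with $k$ isolated. By (R3), in each of the two loops we can thus choose isolated times $e'$ in the first tenth of $I$ and $e$ in the last tenth, such that $x_{e'}$ and $x_e$ are at distance more than $\rho/2$ from $\cE$. The distances $d(u_e,x_e)$ and $d(u'_{e'},x_{e'})$ are at most $s_1e^{-\gamma T/5}=o(\rho)$.

Post-compose $g$ with four elementary perturbations, supported in the balls of radius $\rho/4$ about these four points. For each loop, they send $u_e$ to $x_e$ and $x_{e'}$ to $u'_{e'}$. The balls are disjoint. They miss the two periodic orbits from Step 2, the points $u_k$ with $k<e$, the points $u'_k$ with $k>e'$, and all other points of the orbit of $z$.

For the new map, an orbit leaves the first periodic orbit along $(u_k)$, joins the orbit of $z$, and follows it exactly up to the second loop. There it enters the stable manifold of the second periodic orbit. Since $z$ is periodic, the same happens in the opposite direction. This is a heterodimensional cycle for a map $o(1)$-close to $g_t$, a contradiction.
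\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{p.weak}]
Choose $\beta_*$ so small that changes of size $\beta_*$ in the derivative are realized by Franks' lemma within distance $r_0$, and alter $\psi$ by less than $\chi/10$. Let $\eps_*=\eps$ be small, and suppose that a set $\cP$ as above consists of points with $G^nz=z$ and $\omega(z)\le\beta_*$.

By Lemmas \ref{l.loops} and \ref{l.neutral}, there is $z\in\cP$ all but a proportion $o(1)$ of whose blocks are non-neutral and contain a regular loop. By Lemma \ref{l.types} these blocks have the same type. Hence the averages over the orbit satisfy $|\bar\psi_i|\ge\chi-o(1)$ for every $i$.

On the other hand, $z$ has an isolated time, so its minimal period is $n$. By Franks' lemma its orbit is non-hyperbolic for a map $r_0$-close to the family. For that map Proposition \ref{p.Wen} gives a center bundle with zero exponent, so \eqref{e.center} yields $|\bar\psi_{s+1}|\le\chi/10$. For the original map $|\bar\psi_{s+1}|\le\chi/5$, a contradiction.
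\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
Use the constant family $g_t=f$. Suppose that an ergodic measure of maximal entropy $\mu$ has its $i$-th smallest exponent equal to zero. Then $\int\psi_i\,d\mu\to0$ as $L\to\infty$, and we choose $L$ with $|\int\psi_i\,d\mu|\le\chi/2$.

Given $\eps$, choose $m$ such that the function
$$\varphi=\Bigl|\frac1m\sum_{k<m}\psi_i\circ f^k-\int\psi_i\,d\mu\Bigr|$$
has integral less than $\eps$. For large $n$, the points along which the average of $\varphi$ over $[0,n)$ is less than $2\eps$ have measure at least $1/2$. By Katok's entropy formula \cite{Ka}, for small $\delta$ and large $n$ they contain an $(n,\delta)$-separated set $\cP$ with at least $e^{(H-\eps)n}$ points. Blocks are much longer than $m$, so most of them satisfy $|v_i|\le\chi$. This contradicts Lemma \ref{l.neutral}.

Thus the ergodic measures of maximal entropy, which exist by Theorem \ref{t.LVY}, are hyperbolic. By the same theorem their stable and unstable bundles are dominated, so Theorem \ref{t.Ge} gives basic sets with entropy arbitrarily close to $h(f)$. These sets persist, so the entropy is lower semicontinuous at $f$; this is also trivially true when $h(f)=0$. Upper semicontinuity is part of Theorem \ref{t.LVY}.
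\end{proof}

\section{Proof of Theorem \ref{t.A}}

Each $f\in\cU$ has a neighborhood in $\cU$ in which any two $C^\infty$ diffeomorphisms lie on a $C^\infty$ loop. Smooth diffeomorphisms are dense, and the entropy is continuous on $\cU$ by Theorem \ref{t.B}. So it suffices to prove that the entropy is constant along every $C^\infty$ family $(g_t)$.

We may assume that $H=h(g_0)>0$. Fix $t_1\in(0,1)$ and an open arc $J\subsetneq S^1=\mathbb R/\mathbb Z$ containing $[0,t_1]$. We must show that $h(g_{t_1})\ge H$. For $\beta>0$ and $n\ge1$ put
$$\Pi=\{z\in M\times J:\ G^nz=z,\ \omega(z)>\beta/2\}.$$
The function $\omega$ is continuous on the set of fixed points of $G^n$. By the implicit function theorem, each connected component of $\Pi$ is a graph over an interval of $J$. We call these components \emph{branches}. The following lemma prevents too many branches from passing through one dynamical ball.

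\begin{Lem}\label{l.branches}
For every $\eps>0$ there is $\delta>0$ such that, for every $\beta>0$ and all sufficiently large $n$, the following holds. In any $d_n$-ball of radius $\delta$, the points of $\Pi$ with $t\in[0,t_1]$ and $\omega\ge\beta$ lie on at most $e^{\eps n}$ branches.
\end{Lem}

\begin{proof}
Embed $M$ in a Euclidean space. Choose a large $r$ with $3\Lambda(d+1)/r<\eps/3$, and apply Theorem \ref{t.Yo} with $\eps/3$. For each of the maps $\phi$, let $\Theta$ be the $M$-component of $G^n\circ\phi-\phi$. Cut the unit cube into $O(e^{3\Lambda(d+1)n/r})$ cubes $S$, so small that on each of them $\Theta$ differs by at most $e^{-3\Lambda n}$ from a Taylor polynomial $\Theta_S$ of degree $r-1$. The semialgebraic set
$$Z_S=\{\xi\in S:|\Theta_S(\xi)|\le e^{-3\Lambda n}\}$$
contains the zeros of $\Theta$ in $S$. Its number of connected components is bounded independently of $n$. So it suffices to prove the following: if $\phi(S)$ contains a point $z\in\Pi$ with $t\in[0,t_1]$ and $\omega(z)\ge\beta$, then the zeros of $\Theta$ in one component of $Z_S$ are sent by $\phi$ to a single branch.

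The orbits of the points of $\phi(S)$ stay exponentially close to that of $z$ up to time $n$. Take $\xi\in Z_S$, and write $\phi(\xi)=(y,t)$. The $g_t$-orbits starting in the ball $B=B(y,e^{-2\Lambda n})$ also stay exponentially close to that of $z$. In exponential charts along the orbit of $z$, the difference of two such orbits evolves by linear maps $B_k$ which are within $\beta/4$ of the derivatives along $z$, if $n$ is large. For a constant $c>0$ depending only on $\Lambda$, we have
$$|B_{n-1}\cdots B_0u-u|\ge c\beta|u|\quad\text{for all }u,$$
where we may assume $\beta\le1$. Otherwise a change of size $\beta/4$ in $B_{n-1}$ would create the eigenvalue $1$, contrary to $\omega(z)\ge\beta$.

Thus, in the chart, $y'\mapsto g_t^n(y')-y'$ multiplies distances on $B$ by at least $c\beta$. At $y$ its size is $O(e^{-3\Lambda n})$. By invariance of domain it has a unique zero $y^*\in B$, which depends continuously on $\xi$. The orbit of $(y^*,t)$ is close to that of $z$, so $\omega(y^*,t)>\beta/2$ and $(y^*,t)\in\Pi$. The continuous map $\xi\mapsto(y^*,t)$ sends each component of $Z_S$ into one branch, and it agrees with $\phi$ at the zeros of $\Theta$.
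\end{proof}

We can now finish the proof. Let $\eps_*$ and $\beta_*$ be given by Proposition \ref{p.weak}, let $0<\eps<\eps_*/3$, and let $\delta$ be given by Lemma \ref{l.branches}. By Theorem \ref{t.B}, $g_0$ has a hyperbolic basic set with entropy greater than $H-\eps$. For arbitrarily large $n$ it contains at least $e^{(H-\eps)n}$ fixed points of $g_0^n$. By uniform hyperbolicity there is $0<\beta\le\beta_*$, independent of $n$, such that all of them have $\omega>\beta$.

These points lie on distinct branches. Follow each branch as $t$ increases from $0$ to $t_1$. As long as $\omega\ge\beta$ it stays in a compact subset of $\Pi$, and so it continues. Therefore it either reaches a point with $\omega=\beta$, or arrives at $t=t_1$ with $\omega\ge\beta$. Mark one such point on each branch.

By Lemma \ref{l.branches}, a maximal $(n,\delta)$-separated set of marked points has at least $e^{(H-2\eps)n}$ elements. By Proposition \ref{p.weak}, fewer than $e^{(H-\eps_*)n}$ of them have $\omega=\beta$. So, for large $n$, at least half of them lie in $M\times\{t_1\}$. Hence $h(g_{t_1})\ge H-2\eps$. Since $\eps$ is arbitrary, Theorem \ref{t.A} follows. \qed

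\section{Appendix: partially hyperbolic diffeomorphisms}

\begin{proof}[Proof of Corollary \ref{c.C}]
Partial hyperbolicity with one-dimensional center is an open condition. For such a map, the stable and unstable manifolds of a hyperbolic periodic orbit are everywhere tangent either to $E^s\oplus E^c$ and $E^u$, or to $E^s$ and $E^c\oplus E^u$. So there are no tangencies near $f$.

If the entropy is not constant near $f$, Theorem \ref{t.A} shows that $f$ is a limit of heterodimensional cycles. In these cycles the stable dimensions differ by one. By a theorem of Bonatti and D\'{\i}az \cite{BD08}, such cycles are $C^1$ limits of robust ones, that is, of cycles between transitive hyperbolic sets which persist on a $C^1$ open set.
\end{proof}

We end with three remarks on the examples discussed in \cite{SY}.

\begin{enumerate}
\item For an Anosov flow, $h(\phi_t)=|t|\,h(\phi_1)$ is not locally constant, and there are no tangencies near $\phi_1$. So cycles cannot be omitted from Theorem \ref{t.A}. For transitive flows, the approximation of $\phi_1$ by cycles goes back to \cite{BD96}.
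\item Tangencies cannot be omitted either. The entropy varies on connected sets of surface diffeomorphisms, where there are no heterodimensional cycles.
\item The converse of Theorem \ref{t.A} is false. Ma\~n\'e's derived from Anosov examples are approximated by cycles, and their entropy is locally constant \cite{BFSV}.
\end{enumerate}

\end{document}
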